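# Lipschitz-free spaces over doubling metric spaces have Schauder bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lipschitz-free space over every doubling metric space has a Schauder basis, with basis constant bounded in terms of the doubling constant. The same holds for Lipschitz-free $p$-spaces, $0<p<1$. This answers a question of Novotný on uniformly discrete subsets of the plane and a question of Doucha and Kaufmann on Carnot groups. The basis is a first-order version of the stochastic bases of Medina and Tresch. The main new tool is a multiscale family of Lipschitz bump functions whose span has bounded dimension on every ball of the corresponding scale.

## 1. Introduction

Scalars are real and balls are closed. A metric space $M$ is *$D$-doubling* if every ball of radius $2r$ is covered by $D$ balls of radius $r$. Subsets of $M$ are then $D^2$-doubling. An $r$-separated set (one whose distinct points are at distance at least $r$) has at most $C(D,L)$ points in any ball of radius $Lr$.

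Let $0<p\le1$ and fix a base point $o\in M$. A $p$-Banach space is a complete quasi-normed space in which $\|x+y\|^p\le\|x\|^p+\|y\|^p$. The Lipschitz-free $p$-space $\mathcal F_p(M)$ is the $p$-Banach space with the following properties [1].

- It is the closed span of an isometric copy $\{\delta_x\}$ of $M$, with $\delta_o=0$.
- Every Lipschitz map $f$ from $M$ to a $p$-Banach space with $f(o)=0$ induces an operator $\delta_x\mapsto f(x)$ of norm $\operatorname{Lip}f$.

Its isometry class does not change if we move $o$ or rescale the metric. For $p=1$ it is the usual Lipschitz-free, or transportation cost, space $\mathcal F(M)$.

### Previous results

There are compact metric spaces whose free space fails the approximation property (Godefroy and Ozawa [11]). For doubling $M$, Lancien and Pernecká [15] proved that $\mathcal F(M)$ has the bounded approximation property, using the extension operators of Lee and Naor [16]. Albiac, Ansorena, Cúth and Doucha [3] extended this to $p<1$. These arguments give uniformly bounded finite-rank projections, but the projections need not commute. To my knowledge, even a finite-dimensional decomposition was not known for general subsets of $\mathbb R^2$.

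Bases were known for particular spaces, including the following.

- $\mathbb R^n$ and $\ell_1$ (Hájek and Pernecká [13]), after finite-dimensional decompositions were found in [8, 15].
- $\mathbb R^n$ and $\mathbb Z^n$ for $p<1$ [4].
- Nets in finite-dimensional normed spaces (Hájek and Medina [12]).
- Certain finitely generated groups (Doucha and Kaufmann [10]).
- Snowflakes of infinite doubling spaces, whose free $p$-space is isomorphic to $\ell_p$ [3, 7].

Novotný [19] found a uniformly discrete subset of $\mathbb R^2$ whose free space has no basis induced by retractions. He asked whether $\mathcal F(M)$ has a Schauder basis for every uniformly discrete $M\subset\mathbb R^2$ [19, Open problem 2]. Doucha and Kaufmann asked the same for Carnot groups with a Carnot–Carathéodory metric [10, Question 2].

### New results

**Theorem A.** *Let $M$ be a $D$-doubling metric space with at least two points, and let $0<p\le1$. Then $\mathcal F_p(M)$ has a Schauder basis whose basis constant is bounded in terms of $D$ and $p$ only.*

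The space $M$ may be finite or infinite, bounded or unbounded. The theorem covers all subsets of $\mathbb R^n$, all subsets of Carnot groups, and all finitely generated nilpotent groups. In particular, both questions above have positive answers.

The geometric input is the following statement.

**Theorem B.** *For every $D$ there are $K,N<\infty$ and $\theta_0\in(0,1/100)$ with the following property. Let $M$ be $D$-doubling, $0<\theta\le\theta_0$ and $s_0>0$. For $k\ge0$ put $s_k=s_0\theta^k$, and let $Y_k$ be a maximal $s_k$-separated subset of $M$. Then there are functions $\chi_{k,y}:M\to\mathbb R$, for $k\ge0$ and $y\in Y_k$, such that:*

*(a) $\chi_{k,y}=1$ on $B(y,s_k)$, $\chi_{k,y}=0$ outside $B(y,4s_k)$, $|\chi_{k,y}|\le K$, and $\operatorname{Lip}\chi_{k,y}\le K/s_k$;*

*(b) for every $k$ and $x$, the restrictions to $B(x,s_k)$ of all the functions $\chi_{n,y}$ with $n\le k$ span a space of dimension at most $N$.*

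For ordinary bump functions the dimension in (b) can grow with $k$. It is essential below that $K$ and $N$ do not depend on $\theta$.

### Method

Medina and Tresch [17] study *stochastic bases* $\delta_x-\sum_y\lambda_{x,y}\delta_y$, in which each point passes its mass to earlier points. On the hyperbolic approximation of a doubling space, they send each point of a net to an average of nearby points of the next coarser net. They then show that the discrepancy between neighbours contracts from layer to layer.

We use this triangular construction, and a contraction of the same kind, for the metric of $M$ itself. The obstacle is that each averaging step can multiply Lipschitz constants by a fixed factor, and these factors accumulate. A similar loss limits the splines of Auscher–Hytönen [6] and Hytönen–Tapiola [14] to Hölder exponents below $1$.

We remove the loss by attaching a first-order jet to each net point, as in Whitney's extension theorem and in Hermite subdivision [18]. The jets contribute an extra $\ell_p$ summand, which is absorbed at the end. In $\mathbb R^n$ the jets can be affine functions. Theorem B supplies a substitute for affine functions in an arbitrary doubling space.

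## 2. Proof of Theorem B

On each ball, the functions built so far will be affine combinations of $m$ coordinates. By the pigeonhole principle, two of these coordinates are almost equal. We make them exactly dependent on a smaller ball, which frees one coordinate for a new bump function. The coordinates are defined implicitly, in a way that prevents Lipschitz constants from growing.

### 2.1. Charts

There is $m=m(D)\ge2$ such that, on any ball $B(c,12)$ of a $D$-doubling space, the following holds:

> Among any $m$ real $1$-Lipschitz functions vanishing at $c$, two differ by at most $1/10$ everywhere on the ball. (2.1)

To see this, take a maximal $1/40$-separated subset of the ball. At each of its points, record which interval of length $1/20$ in a fixed partition of $[-12,12]$ contains the value of the function. The number of possible records is bounded in terms of $D$, and two functions with the same record satisfy (2.1).

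On $\mathbb R^m$ we use the two norms
$$|t|=\max_l|t_l|,\qquad \|t\|=\max_l4^{-l}|t_l|.$$
Thus $4^{-m}|t|\le\|t\|\le|t|/4$. Operator norms in this section refer to $\|\cdot\|$. Put
$$\varepsilon=4^{-m}/240,\qquad \theta_0=4^{-m-3}\varepsilon/36.$$

Let $\mathcal A$ be an indexed family of real functions on $M$. Given $c\in M$ and $s>0$, put $B=B(c,12s)$ and $T=\{\|t\|\le24s\}$. A **chart** for $\mathcal A$ with centre $c$ and scale $s$ consists of:

- a map $G:B\times T\to\mathbb R^m$ which is $C^1$ in $t$, with $t$-derivative $\partial G$;
- a map $z:B\to T$;
- affine functions $\ell_f:\mathbb R^m\to\mathbb R$ for $f\in\mathcal A$, with linear parts $\ell_f'$.

These must satisfy, for all values of the arguments:

**(C1)** $G(x,z(x))=0$ and $f(x)=\ell_f(z(x))$.

**(C2)** $|G(x,t)-G(x',t)|\le d(x,x')$.

**(C3)** $|\ell_f'e|\le4^m\|\partial G(x,t)e\|$ for all $e\in\mathbb R^m$.

**(C4)** $z(c)=0$, $\partial G(c,0)=I$, and $\partial G$ is $\varepsilon/(36s)$-Lipschitz for the metric $d(x,x')+\|t-t'\|$.

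Dividing $d,t,G,z$ and the functions by $s$ turns a chart of scale $s$ into one of scale $1$.

In a chart, (C3) and (C4) give $\|\partial G-I\|\le\varepsilon$ and $|\ell_f'e|\le4^m\|e\|$. By (C1) and (C2),
$$(1-\varepsilon)\|z(x)-z(x')\|\le\|G(x,z(x'))\|\le d(x,x')/4.$$
Hence
$$\|z\|\le4s,\qquad\text{and every }f\in\mathcal A\text{ is }4^m\text{-Lipschitz on }B.\tag{2.2}$$

At scale $1$ we also need a weaker notion. A **rough chart** on a set $W\subset M$ consists of maps $G:W\times\{\|t\|\le12\}\to\mathbb R^m$ and $z:W\to\{\|t\|\le7\}$ and affine functions $\ell_f$, satisfying (C1)–(C3) and

**(C4′)** $\|I-\tfrac12\partial G\|\le\tfrac34$, and $\partial G$ is $4^{m+2}$-Lipschitz.

A chart of scale $1$ restricts to a rough chart on its ball. In a rough chart, (C4′) gives $\|G(x,t)-G(x,t')\|\ge\frac12\|t-t'\|$. Arguing as above,
$$\|z(x)-z(x')\|\le d(x,x')/2.\tag{2.3}$$

**Lemma 2.1.** *Let $\theta\le\theta_0$. A rough chart on a set containing $B(c',12\theta)$ yields a chart with centre $c'$ and scale $\theta$. Its affine functions are $\ell_f\circ\alpha$, for a single affine map $\alpha$.*

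*Proof.* Put $t_0=z(c')$ and $A=\partial G(c',t_0)$. By (C4′), $\|A\|\le7/2$ and $\|A^{-1}\|\le2$. Let $\alpha(t)=t_0+A^{-1}t$, which maps $\{\|t\|\le24\theta\}$ into $\{\|t\|\le12\}$. Take the new data
$$G(x,\alpha(t)),\qquad \alpha^{-1}\circ z,\qquad \ell_f\circ\alpha.$$
By (2.3), $\|\alpha^{-1}(z(x))\|\le21\theta$ on $B(c',12\theta)$. Conditions (C1)–(C3) are preserved. The new derivative equals $I$ at $(c',0)$, and its Lipschitz constant is at most $4\cdot4^{m+2}\le\varepsilon/(36\theta)$. ∎

### 2.2. Freeing a coordinate

**Lemma 2.2.** *Let $(G,z,(\ell_f))$ be a chart for $\mathcal A$ with centre $c$ and scale $1$, and let $B=B(c,12)$. There are functions $f^*:M\to\mathbb R$, for $f\in\mathcal A$, with the following properties.*

*(i) $f^*=f$ outside $B(c,11)$, and both $\sup|f^*-f|$ and $\operatorname{Lip}(f^*-f)$ are at most $11\cdot4^m$.*

*(ii) The family $(f^*)$ has a rough chart on $B$ with the same affine functions $\ell_f$.*

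*(iii) For every $1$-Lipschitz $v:M\to[0,1]$, the family consisting of the $f^*$ and $v$ has a rough chart on $B(c,5)$. In it, $f^*$ has affine function $\ell_f\circ\pi$, for a single affine map $\pi$.*

*Proof.* The coordinates of $u(x)=G(x,0)$ are $1$-Lipschitz and vanish at $c$. Also,
$$|G(x,t)-u(x)-t|\le4^m\cdot24\varepsilon=1/10.$$
By (2.1), choose $i<j$ with $|u_i-u_j|\le1/10$ on $B$. Then
$$|G_j(x,t)-G_i(x,t)-(t_j-t_i)|\le3/10.\tag{2.4}$$

Put
$$\kappa(x)=\max\{-2,\min\{4,9-d(x,c)\}\},\qquad q(x,t)=2(t_j-t_i)+\kappa(x).$$
Let $\rho(\tau)$ equal $0$ for $\tau\le-1$, $(\tau+1)^2/4$ for $|\tau|\le1$, and $\tau$ for $\tau\ge1$. Define
$$G_j^*=G_j+\rho(q-G_j),\qquad G_l^*=G_l\quad(l\ne j).$$
Thus $G_j^*$ is a regularized maximum:
$$\max\{G_j,q\}\le G_j^*\le\max\{G_j,q\}+\tfrac14.\tag{2.5}$$
Its partial derivatives with respect to $G_j$ and $q$ are $1-\lambda$ and $\lambda$, where $\lambda=\rho'(q-G_j)\in[0,1]$. Since $G_j$ and $q$ are $1$-Lipschitz in $x$, the map $G^*$ satisfies (C2). Moreover,
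$$\partial G_j^*\,e=(1-\lambda)\,\partial G_j\,e+2\lambda(e_j-e_i).\tag{2.6}$$

*Condition (C3).* Let $h=\partial G(x,t)e$. It suffices to show that $\|\partial G^*(x,t)e\|\ge\|h\|$. This is clear if the maximum defining $\|h\|$ is attained at some $l\ne j$. Otherwise, after changing the sign of $e$ if necessary, $h_j=4^j\|h\|$. Since $\|e-h\|\le2\varepsilon\|h\|$ and $i<j$,
$$e_j\ge(1-2\varepsilon)h_j,\qquad |e_i|\le(1+2\varepsilon)h_j/4.$$
Hence $2(e_j-e_i)\ge h_j$, and (2.6) gives $\partial G_j^*e\ge h_j$.

*Condition (C4′).* By (2.6), $\partial G^*$ is within $\varepsilon$ of the matrix $A_\lambda$ which replaces $e_j$ by $e_j+\lambda(e_j-2e_i)$ and fixes the other coordinates. The $j$-th coordinate of $(I-\frac12A_\lambda)e$ is $\frac{1-\lambda}2e_j+\lambda e_i$, and the others are $e_l/2$. Therefore $\|I-\frac12A_\lambda\|\le\frac12$, and so $\|I-\frac12\partial G^*\|\le\frac34$.

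Next, $|(\partial q-\partial G_j)e|\le4^{j+1}\|e\|$, the function $q-G_j$ is $2$-Lipschitz in $x$, and $\rho'$ is $\frac12$-Lipschitz. So $\lambda$ is $\frac12 4^{m+1}$-Lipschitz. By (2.6), $\partial G^*$ has Lipschitz constant at most $\varepsilon+2\cdot4^{m+1}\le4^{m+2}$.

*Proof of (ii).* We have $|G^*(x,0)|\le13$. The map $t\mapsto t-\frac12G^*(x,t)$ is a $\frac34$-contraction which moves $0$ by at most $13/8$. It therefore maps $\{\|t\|\le7\}$ into itself and has a unique fixed point $z^*(x)$ there. Put $f^*=\ell_f\circ z^*$ on $B$ and $f^*=f$ elsewhere. Then $(G^*,z^*,(\ell_f))$ is the required rough chart.

*Proof of (i).* Suppose $11<d(x,c)\le12$, and let $t=z(x)$. By (2.4), $|t_j-t_i|\le3/10$. Hence $q(x,t)\le-7/5$, while $G_j(x,t)=0$. It follows that $G^*(x,t)=0$, so $z^*(x)=z(x)$.

On $B$ we have $|f^*-f|\le4^m\|z^*-z\|\le11\cdot4^m$. By (2.2) and (2.3), $f^*-f$ is $2\cdot4^m$-Lipschitz on $B$. Points of $B(c,11)$ are at distance at least $1$ from points outside $B$, which gives the global Lipschitz bound.

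*Proof of (iii).* Let $x\in B(c,5)$ and $t=z^*(x)$. Then $\kappa(x)=4$ and $G_i(x,t)=G_j^*(x,t)=0$. By (2.5), $q\le0$, so $t_j-t_i\le-2$. By (2.4), $G_j\le-17/10$. The upper bound in (2.5) now forces $q\ge-1/4$. Thus $q-G_j\ge1$, so $q=G_j^*=0$. We obtain the exact relation
$$z_j^*=z_i^*-2\qquad\text{on }B(c,5).\tag{2.7}$$

Let $\pi(t)$ be $t$ with $t_j$ replaced by $t_i-2$. Its linear part $\pi'$ has norm at most $1$, and $\|\pi(t)\|\le\|t\|+1$. Define
$$\widetilde G_l(x,t)=G_l(x,\pi(t))\quad(l\ne j),\qquad \widetilde G_j(x,t)=t_j-v(x).$$
Let $\widetilde z$ be $z^*$ with its $j$-th coordinate replaced by $v$. Use the affine function $\ell_f\circ\pi$ for $f^*$, and $t\mapsto t_j$ for $v$.

By (2.7), $\pi\circ\widetilde z=z^*$, which gives (C1). Condition (C2) is immediate. Condition (C4′) holds because $\|\partial\widetilde G-I\|\le\varepsilon$ and $\partial\widetilde G$ is $\varepsilon$-Lipschitz. Condition (C3) is clear for $v$.

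To check (C3) for $f^*$, put $w=\pi'e$ and $h=\partial G(x,\pi(t))w$. Since $w_j=w_i$,
$$4^{-j}|h_j|\le(\tfrac14+\varepsilon)\|w\|,\qquad \|h\|\ge(1-\varepsilon)\|w\|.$$
So $\|h\|$ is attained at a coordinate $l\ne j$. Consequently
$$|\ell_f'\pi'e|\le4^m\|h\|\le4^m\|\partial\widetilde G(x,t)e\|.\qquad∎$$

### 2.3. The induction

Colour each $Y_k$ greedily, with a number of colours depending only on $D$, so that distinct points of the same colour are more than $24s_k$ apart. We treat each colour separately and add the resulting dimension bounds. Fix a colour, let $Y_k'\subset Y_k$ be its class, and put
$$I_k=\{(n,y):n<k,\ y\in Y_n'\}.$$

At stage $k$ we construct functions $f^k_\iota$ for $\iota\in I_k$. For every $c\in Y_k$ we also construct a chart for this family with centre $c$ and scale $s_k$. Write $\ell^{k,c}:\mathbb R^m\to\mathbb R^{I_k}$ for the map formed by its affine functions. At stage $0$ the family is empty, and we take $G(x,t)=t$ and $z=0$.

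Given stage $k$, apply Lemma 2.2, rescaled, at every $c\in Y_k'$. The balls $B(c,12s_k)$ are disjoint, so these modifications can be made simultaneously. They define $f_\iota^{k+1}$ for $\iota\in I_k$. With $K_0=22\cdot4^m$,
$$\sup|f_\iota^{k+1}-f_\iota^k|\le K_0s_k,\qquad \operatorname{Lip}(f_\iota^{k+1}-f_\iota^k)\le K_0.\tag{2.8}$$
For $c\in Y_k'$ add the new function
$$f_{k,c}^{k+1}(x)=\max\{0,\min\{s_k,\,3s_k-d(x,c)\}\}.$$

Now let $c'\in Y_{k+1}$ and $B'=B(c',12s_{k+1})$. After rescaling by $s_k$, we obtain a rough chart on $B'$ in one of three ways.

1. If $d(c',c)\le4s_k$ for some $c\in Y_k'$, then $B'\subset B(c,5s_k)$. Use Lemma 2.2(iii), with $v$ the new function centred at $c$.
2. If $4s_k<d(c',c)\le11.5s_k$ for some $c\in Y_k'$, then $B'\subset B(c,12s_k)\setminus B(c,3s_k)$. Use Lemma 2.2(ii).
3. Otherwise no function has changed on $B'$. Use the old chart at a point $c\in Y_k$ with $d(c,c')\le s_k$.

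In each case the remaining new functions vanish on $B'$, and we give them the affine function $0$. Lemma 2.1 then yields a chart with centre $c'$ and scale $s_{k+1}$. Finally, whenever a *new* function is constant on $B'$, we take that constant as its affine function. This preserves (C1) and (C3).

Call the point $c$ used above the parent of $c'$. Then $d(c,c')\le12s_k$, and the $I_k$-components of $\ell^{k+1,c'}$ are obtained by composing $\ell^{k,c}$ with one affine map.

Given $x\in M$ and $l\ge k$, choose a point of $Y_l$ within $s_l$ of $x$ and follow its parents back to stage $k$. The point reached is within $14s_k$ of $x$. Hence
$$\big(f_\iota^l(x)\big)_{\iota\in I_k}\in\bigcup_{c\in Y_k\cap B(x,14s_k)}\ell^{k,c}(\mathbb R^m).\tag{2.9}$$

By (2.8), $f_\iota^l$ converges uniformly to a function $f_\iota$, and $|f_\iota-f_\iota^k|\le2K_0s_k$ for $\iota\in I_k$. The right side of (2.9) is a finite union of finite-dimensional affine subspaces, so it is closed under pointwise limits. Thus (2.9) also holds for the $f_\iota$. Put
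$$\chi_{n,y}=f_{n,y}/s_n.$$

*Size and Lipschitz constant.* Clearly $|\chi_{n,y}|\le1+2K_0$. Let $\iota=(n,y)$ and $x\ne x'$, and let $k\ge n+1$ be least with $s_k<d(x,x')$.

If $k=n+1$, then $f_\iota^k$ is $1$-Lipschitz. Otherwise $d(x,x')\le s_{k-1}$, so both points lie in one chart of stage $k-1$. By (2.2) and (2.8), in either case
$$|f_\iota^k(x)-f_\iota^k(x')|\le(4^m+K_0)\,d(x,x').$$
Since $|f_\iota-f_\iota^k|\le2K_0\,d(x,x')$, we get $\operatorname{Lip}f_\iota\le4^m+5K_0$.

*Support.* Apply (2.9) with $k=n+1$. Every chart ball that occurs lies within $26s_{n+1}\le s_n$ of $x$. If $d(x,y)\le s_n$, then $f_{n,y}^{n+1}$ equals $s_n$ on all these balls. If $d(x,y)>4s_n$, it vanishes on all of them. Its affine functions in these charts are therefore the constant $s_n$, respectively $0$. This proves (a).

*Dimension.* As $x'$ ranges over $B(x,s_k)$, the vectors $(f_\iota(x'))_{\iota\in I_k}$ lie in a linear space of dimension at most
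$$(m+1)\,|Y_k\cap B(x,15s_k)|.$$
Row rank equals column rank, so the same number bounds the dimension of the span of the restricted functions $f_\iota$, $\iota\in I_k$. By (a), only boundedly many functions $\chi_{k,y}$ are nonzero on $B(x,s_k)$. This proves (b).

All the bounds depend only on $D$, so Theorem B is proved. ∎

## 3. A refinement scheme with bounded Lipschitz constants

In Sections 3 and 4, $M$ is bounded and $D$-doubling, rescaled so that $\operatorname{diam}M<1$. The letter $C$ denotes constants depending only on $D$ and $p$. They do not depend on the small parameter $\theta\le\theta_0$, which is fixed after Lemma 3.2.

Put $r_k=\theta^k$, and choose maximal $r_k$-separated sets
$$\{o\}=A_0\subset A_1\subset A_2\subset\cdots.$$
They are finite and their union is dense. For $a\in A_k$ put $B_{k,a}=B(a,3r_k)$.

Apply Theorem B with $s_k=r_k/10$. Let $V_k$ be the span of the constants and of all $\chi_{n,y}$ with $n\le k$. Covering $B_{k,a}$ by balls of radius $s_k$ gives
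$$V_k\subset V_{k+1},\qquad \dim\big(V_k|_{B_{k,a}}\big)\le C.\tag{3.1}$$

Assign to each $y\in Y_k$ a nearest point $a(y)\in A_k$, and define
$$\varphi_{k,a}=\frac{\sum_{y:\,a(y)=a}\chi_{k,y}^2}{\sum_{y\in Y_k}\chi_{k,y}^2}.$$
The denominator is at least $1$. So the $\varphi_{k,a}$ form a nonnegative partition of unity. Each is $C/r_k$-Lipschitz and vanishes outside $B(a,2r_k)$. If $\chi_{k,y}(a)\ne0$ for some $a\in A_k$, then $d(y,a)\le0.4r_k$, so $a(y)=a$. Hence $\varphi_{k,a}(a)=1$.

**Lemma 3.1.** *Let $\theta$ be small enough in terms of $D$. For $a\in A_k$ and $b\in A_{k+1}$ there is $w_{a,b}\in V_k$ such that $w_{a,b}(b)=0$ and, on $B_{k+1,b}$,*
$$\operatorname{Lip}w_{a,b}\le C/r_k,\qquad \operatorname{Lip}(\varphi_{k,a}-w_{a,b})\le C\theta/r_k.$$

*Proof.* Let $\Xi$ be the vector formed by the boundedly many $\chi_{k,y}$ that do not vanish identically on $B_{k+1,b}$. In the Euclidean norm, $\Xi(b)$ has length at least $1$ and $\operatorname{Lip}\Xi\le C/r_k$. So $\Xi(B_{k+1,b})$ lies within $C\theta\le1/2$ of $\Xi(b)$.

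On $B_{k+1,b}$ we have $\varphi_{k,a}=F\circ\Xi$, where $F(t)=\sum_{a(y)=a}t_y^2/\sum_yt_y^2$. The first and second derivatives of $F$ are bounded by $C$ within distance $1/2$ of $\Xi(b)$. Hence $w_{a,b}=\nabla F(\Xi(b))\cdot(\Xi-\Xi(b))$ has the required properties. ∎

Call $(k,a)$ *isolated* if $B_{k,a}$ meets no $B_{k,a'}$ with $a'\in A_k\setminus\{a\}$. Let $J_{k,a}$ be the space of constant functions on $B_{k,a}$ if $(k,a)$ is isolated, and let $J_{k,a}=V_k|_{B_{k,a}}$ otherwise. This distinction is needed only to count coordinates when $M$ is finite.

Let $Z$ be a $p$-Banach space. A **field of level $k$** is a family $g=(g_a)_{a\in A_k}$ with $g_a\in J_{k,a}\otimes Z$. We regard $g_a$ as a map $B_{k,a}\to Z$. For a map $h:W\to Z$ put
$$|h|_{k,W}=\max\{r_k^{-1}\sup_W\|h\|,\ \operatorname{Lip}h\},$$
with value $0$ if $W$ is empty. For a field $g$ define
$$Sg=\sum_a\varphi_{k,a}g_a,\qquad L(g)=\max_a\operatorname{Lip}g_a,\qquad \Delta(g)=\max_{a,a'}|g_a-g_{a'}|_{k,\,B_{k,a}\cap B_{k,a'}}.$$
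Then $Sg(a)=g_a(a)$ for $a\in A_k$, and
$$\|Sg(x)-Sg(x')\|\le C\big(L(g)+\Delta(g)\big)d(x,x')\qquad\text{if }d(x,x')\le r_k.\tag{3.2}$$
Indeed, only boundedly many $\varphi_{k,a}$ are nonzero at $x$ or $x'$, and each corresponding ball $B_{k,a}$ contains both points. Fix one such index $a_0$, write $Sg=g_{a_0}+\sum_a\varphi_{k,a}(g_a-g_{a_0})$ at both points, and use the product rule.

We now refine a field of level $k$ to one of level $k+1$. For $b\in A_{k+1}$, let $\Gamma(b)$ be the set of $a\in A_k$ for which $\varphi_{k,a}$ does not vanish identically on $B_{k+1,b}$. Then $|\Gamma(b)|\le C$, and $B_{k+1,b}\subset B_{k,a}$ for every $a\in\Gamma(b)$.

Fix $a_0\in\Gamma(b)$, independently of $g$. On $B_{k+1,b}$ put $h_a=g_a-g_{a_0}$ and
$$\widehat g_b=g_{a_0}+\sum_{a\in\Gamma(b)}\big(\varphi_{k,a}(b)\,h_a+w_{a,b}\,h_a(b)\big).\tag{3.3}$$
Let $(Rg)_b$ be the constant $\widehat g_b(b)$ if $(k+1,b)$ is isolated, and let $(Rg)_b=\widehat g_b$ otherwise. Since $V_k\subset V_{k+1}$, the family $Rg$ is a field of level $k+1$.

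**Lemma 3.2.** *We have $(Rg)_b(b)=Sg(b)$ for $b\in A_{k+1}$, and*
$$\Delta(Rg)\le C\theta\,\Delta(g),\qquad L(Rg)^p\le L(g)^p+C\Delta(g)^p.$$

*Proof.* On $B_{k+1,b}$,
$$Sg-\widehat g_b=\sum_{a\in\Gamma(b)}\Big[\big(\varphi_{k,a}-\varphi_{k,a}(b)\big)\big(h_a-h_a(b)\big)+\big(\varphi_{k,a}-\varphi_{k,a}(b)-w_{a,b}\big)h_a(b)\Big].$$
This vanishes at $b$, which proves the first assertion.

The two factors in the first product vanish at $b$ and have Lipschitz constants at most $C/r_k$ and $\Delta(g)$. The ball has radius $3\theta r_k$, so this product is $C\theta\Delta(g)$-Lipschitz. The second product satisfies the same bound, by Lemma 3.1 and the inequality $\|h_a(b)\|\le r_k\Delta(g)$. Hence
$$|Sg-\widehat g_b|_{k+1,\,B_{k+1,b}}\le C\theta\Delta(g).$$

If the balls of two distinct points $b,b'\in A_{k+1}$ meet, neither pair is isolated. Comparing both $\widehat g_b$ and $\widehat g_{b'}$ with $Sg$ gives the bound on $\Delta(Rg)$. The bound on $L(Rg)$ follows directly from (3.3) and Lemma 3.1. ∎

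**Fix $\theta=\theta(D,p)$ so small that Lemma 3.1 applies and $\Delta(Rg)\le\frac12\Delta(g)$ for all fields.**

**Proposition 3.3.** *Let $g$ be a field of level $k$. Put $\Lambda=L(g)+\Delta(g)$ and $g^l=R^{l-k}g$ for $l\ge k$. Then $L(g^l)\le C\Lambda$, and $Sg^l$ converges uniformly to a map $Eg:M\to Z$ such that:*

*(i) $Eg(b)=g_b^l(b)$ for all $l\ge k$ and $b\in A_l$;*

*(ii) $\sup\|Eg-Sg\|\le C\Lambda r_k$;*

*(iii) $\|Eg(x)-Eg(x')\|\le C\Lambda\,d(x,x')$ whenever $d(x,x')\le r_k$.*

*Proof.* We have $\Delta(g^l)\le2^{k-l}\Lambda$. Summing the last inequality of Lemma 3.2 gives $L(g^l)\le C\Lambda$.

The maps $Sg^l$ and $g_b^{l+1}$ agree at $b$. By (3.2) and the bound on $L$, both are $C\Lambda$-Lipschitz on $B_{l+1,b}$. Averaging with the $\varphi_{l+1,b}$ gives $\sup\|Sg^{l+1}-Sg^l\|\le C\Lambda r_{l+1}$. So the limit exists, and
$$\sup\|Eg-Sg^l\|\le C\Lambda r_{l+1}.$$
This proves (ii). For (iii), choose $l\ge k$ with $r_{l+1}<d(x,x')\le r_l$, and combine the last estimate with (3.2) for $g^l$.

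Finally, if $b\in A_l$, then $Sg^{l+1}(b)=g_b^{l+1}(b)=Sg^l(b)=g_b^l(b)$. Iterating gives (i). ∎

The operations $S$, $R$ and $E$ commute with bounded linear maps between target spaces. Also $E(Rg)=Eg$.

## 4. The basis

For each $(k,a)$, consider the space $\{v\in J_{k,a}:v(a)=0\}$. By (3.1), its dimension is at most $C$. The difference quotients
$$v\mapsto\frac{v(x)-v(x')}{d(x,x')},\qquad x\ne x'\text{ in }B_{k,a},$$
form a bounded spanning subset of its dual. Among them choose a basis $(\sigma_{k,a,i})_i$ whose determinant, in absolute value, is at least half the supremum. Let $(v_{k,a,i})_i$ be the biorthogonal basis. By Cramer's rule, $\operatorname{Lip}v_{k,a,i}\le2$.

Every $h\in J_{k,a}\otimes Z$ then satisfies
$$h=h(a)+\sum_iv_{k,a,i}\,\sigma_{k,a,i}(h),\qquad \|\sigma_{k,a,i}(h)\|\le\operatorname{Lip}h.\tag{4.1}$$
Let $\mathcal I$ be the set of all triples $(k,a,i)$. It is finite or countable, and isolated pairs contribute nothing to it.

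**Proposition 4.1.** *The space $X=\mathcal F_p(M)\oplus_p\ell_p(\mathcal I)$ has a Schauder basis with constant at most $C$. If $M$ is finite, then $|\mathcal I|\le C|M|$.*

*Proof.* Let $e_{k,a,i}$ be the unit vectors of $\ell_p(\mathcal I)$, and put
$$X_k=\operatorname{span}\big(\{\delta_a:a\in A_k\}\cup\{e_{l,b,i}:l\le k\}\big).$$
These finite-dimensional spaces increase and have dense union. Since $(0,o)$ is isolated, $X_0=\{0\}$.

*The projections.* Define an $X_k$-valued field of level $k$ by
$$\tau_a^k(x)=\delta_a+\sum_iv_{k,a,i}(x)\,e_{k,a,i}.$$
Then $L(\tau^k)\le C$, and $\|\tau_a^k(x)-\delta_x\|\le Cr_k$ on $B_{k,a}$. It follows that $\Delta(\tau^k)\le C$ and $\|S\tau^k(x)-\delta_x\|\le Cr_k$.

By Proposition 3.3, $E\tau^k(a)=\delta_a$ for $a\in A_k$, and
$$\|E\tau^k(x)-\delta_x\|\le Cr_k\qquad(x\in M).\tag{4.2}$$
The map $E\tau^k$ is $C$-Lipschitz: use Proposition 3.3(iii) for distances at most $r_k$, and (4.2) for larger distances. We may therefore define an operator $P_k$ on $X$ by
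$$P_k\delta_x=E\tau^k(x),\qquad P_ke_{l,b,i}=\begin{cases}e_{l,b,i},&l\le k,\\ \sigma_{l,b,i}\big((R^{l-k}\tau^k)_b\big),&l>k.\end{cases}$$
By (4.1) and Proposition 3.3, $\|P_k\|\le C$. The operator takes values in $X_k$ and fixes $X_k$, so it is a projection onto $X_k$.

*The projections commute.* By (4.1) and Proposition 3.3(i), applying $P_k$ to the values of the field $\tau^{k+1}$ gives the field $R\tau^k$. Hence
$$P_kP_{k+1}\delta_x=E(R\tau^k)(x)=P_k\delta_x.$$
Likewise, for $l>k+1$,
$$P_kP_{k+1}e_{l,b,i}=\sigma_{l,b,i}\big((R^{l-k-1}R\tau^k)_b\big)=P_ke_{l,b,i}.$$
For $l\le k+1$, the operator $P_{k+1}$ fixes $e_{l,b,i}$. Thus $P_kP_{k+1}=P_k$. Also $P_{k+1}P_k=P_k$, because $X_k\subset X_{k+1}$. By density and uniform boundedness, $P_k$ converges strongly to the identity.

*The blocks.* For $k\ge1$ let
$$\Omega_k=\{\delta_b/r_k:b\in A_k\setminus A_{k-1}\}\cup\{e_{k,b,i}\}_{b,i}.$$
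The vectors $\beta_\xi=\xi-P_{k-1}\xi$, for $\xi\in\Omega_k$, span $(P_k-P_{k-1})X$. They have norm at most $C$, by (4.2) and because $\theta$ is now fixed.

Let $(u_\xi)$ be the unit vectors of $\ell_p(\Omega_k)$. Define $U_k:X\to\ell_p(\Omega_k)$ by
$$U_k\delta_x=\sum_{b\in A_k\setminus A_{k-1}}r_k\varphi_{k,b}(x)\,u_{\delta_b/r_k},\qquad U_ke_{l,b,i}=\begin{cases}u_{e_{k,b,i}},&l=k,\\0,&l\ne k.\end{cases}$$
The first formula vanishes at $o$. It is $C$-Lipschitz in $x$, since only boundedly many $\varphi_{k,b}$ are nonzero at each point. So $\|U_k\|\le C$.

The operator $U_k$ vanishes on $X_{k-1}$ and sends $\beta_\xi$ to $u_\xi$. Therefore
$$C^{-1}\Big(\sum_\xi|c_\xi|^p\Big)^{1/p}\le\Big\|\sum_{\xi\in\Omega_k}c_\xi\beta_\xi\Big\|\le C\Big(\sum_\xi|c_\xi|^p\Big)^{1/p}.$$

List the $\beta_\xi$ level by level. Every partial-sum projection has the form $P_{k-1}+\Pi(P_k-P_{k-1})$, where $\Pi$ is a coordinate projection within one block. These operators are uniformly bounded, and the $\beta_\xi$ have dense span. So they form a Schauder basis with constant at most $C$.

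*Counting.* If $(k,a)$ is not isolated, then $k\ge1$ and some $a'\in A_k\setminus\{a\}$ satisfies $d(a,a')\le6r_k<r_{k-1}$. One of $a,a'$ therefore belongs to $A_k\setminus A_{k-1}$. So there are at most $C|A_k\setminus A_{k-1}|$ non-isolated pairs of level $k$. For finite $M$, summing over $k$ gives $|\mathcal I|\le C|M|$. ∎

Up to normalization, the basis vector belonging to a point $b\in A_{k+1}\setminus A_k$ is
$$\delta_b-\sum_a\varphi_{k,a}(b)\,\delta_a-\sum_{a,i}\varphi_{k,a}(b)\,v_{k,a,i}(b)\,e_{k,a,i}.$$
The first two terms form a stochastic basis vector in the sense of [17]. The last term is the first-order correction.

## 5. Proof of Theorem A

It remains to remove the summand $\ell_p(\mathcal I)$ and the assumption that $M$ is bounded. Write $X\approx Y$ if the spaces are isomorphic with distortion bounded in terms of $D$ and $p$.

### Infinite bounded spaces

We use the following result [2, Theorem 3.1]. If $M$ is an infinite metric space and $c>2^{1/p}$, there are operators $S:\ell_p\to\mathcal F_p(M)$ and $T:\mathcal F_p(M)\to\ell_p$ with $TS=\mathrm{Id}$ and $\|S\|\|T\|\le c$. It implies that
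$$\mathcal F_p(M)\approx\mathcal F_p(M)\oplus_p\ell_p(\mathcal I)\tag{5.1}$$
for every finite or countable set $\mathcal I$. Proposition 4.1 now proves the theorem in this case.

### Finite spaces

We use a nearest-neighbour argument, in the spirit of the construction of large complemented copies of $\ell_1^n$ in [9].

For $x\in M$, choose a nearest point $\nu(x)\ne x$ and put $\varrho(x)=d(x,\nu(x))$. In the graph with edges $\{x,\nu(x)\}$, every subgraph has at most as many edges as vertices. The graph is therefore $3$-colourable. Let $H$ be a largest colour class and put $M'=M\setminus H$. Then $|M'|\le\frac23|M|$ and $\nu(H)\subset M'$. Place the base point in $M'$.

The operator $\mathcal F_p(M')\oplus_p\ell_p(H)\to\mathcal F_p(M)$ given by
$$\delta_x\mapsto\delta_x\quad(x\in M'),\qquad e_x\mapsto\frac{\delta_x-\delta_{\nu(x)}}{\varrho(x)}\quad(x\in H)$$
has norm at most $1$. Its inverse is induced by the map sending $x\in M'$ to $\delta_x$ and $x\in H$ to $\delta_{\nu(x)}+\varrho(x)e_x$. This map is $C$-Lipschitz, because $\varrho(x)\le d(x,y)$ for all $y\ne x$.

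Let $C_1$ be the counting constant of Proposition 4.1 for $D^2$-doubling spaces. Repeating the step a number of times bounded in terms of $C_1$, we obtain $M''\subset M$ such that
$$\mathcal F_p(M)\approx\mathcal F_p(M'')\oplus_p\ell_p^{\,|M|-|M''|},$$
and either $|M''|=1$ or $|M|-|M''|\ge C_1|M''|$.

In the first case, $\mathcal F_p(M)\approx\ell_p^{|M|-1}$. In the second case, the right side is the $p$-sum of the space in Proposition 4.1 for $M''$ and a further finite-dimensional $\ell_p$ space. In both cases there is a basis with constant at most $C$.

### Unbounded spaces

We reduce to the bounded case by inversion; see [5] for a related reduction. Embed $M$ isometrically in a Banach space $Y$ with $o\mapsto0$. In $Y\oplus_1\mathbb R$, with norm $|\cdot|$, put
$$W=\{(x,1):x\in M\}\cup\{0\}.$$
The point $0$ has nearest neighbour $(o,1)$. The operator used in the finite case, with $H=\{0\}$, shows that $\mathcal F_p(W)\approx\mathcal F_p(M)\oplus_p\mathbb R$. By (5.1), $\mathcal F_p(W)\approx\mathcal F_p(M)$.

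Put $u^\circ=u/|u|^2$ for $u\ne0$, and $0^\circ=0$. The set $W^\circ=\{u^\circ:u\in W\}$ is infinite and bounded. From now on use $0$ as the base point of both $W$ and $W^\circ$.

If $f$ is Lipschitz, $f(0)=0$ and $0<|u|\le|v|$, then
$$\frac{f(u)}{|u|^2}-\frac{f(v)}{|v|^2}=\frac{f(u)-f(v)}{|v|^2}+f(u)\Big(\frac1{|u|^2}-\frac1{|v|^2}\Big).\tag{5.2}$$
The two terms have norms at most $1$ and $2$ times $\operatorname{Lip}(f)\,|u-v|/(|u||v|)$, respectively. Taking $f$ to be the identity, and using $u^{\circ\circ}=u$, we get
$$\frac{|u-v|}{3|u||v|}\le|u^\circ-v^\circ|\le\frac{3|u-v|}{|u||v|}.\tag{5.3}$$

By (5.2) and (5.3), the map $u^\circ\mapsto\delta_u/|u|^2$, with $0\mapsto0$, is $C$-Lipschitz from $W^\circ$ to $\mathcal F_p(W)$. The same holds with $W$ and $W^\circ$ interchanged, and the two induced operators are inverse to each other. Thus $\mathcal F_p(W^\circ)\approx\mathcal F_p(W)$.

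Finally, we check that $W^\circ$ is doubling with a constant depending only on $D$. Consider a ball $B(w,2r)$ in $W^\circ$. Its points of norm at most $r$ lie in $B(0,r)$. The other points have norms in $[R,5R]$, where $R=\max\{r,|w|-2r\}$.

By (5.3), inversion multiplies distances between these other points by factors between $1/(75R^2)$ and $3/R^2$. Their image is a subset of $M\times\{1\}$ of diameter at most $12r/R^2$. It can be divided into $C(D)$ sets of diameter at most $r/(75R^2)$, and the preimages of these sets have diameter at most $r$. So $B(w,2r)$ is covered by $C(D)+1$ balls of radius $r$.

The bounded case therefore applies to $W^\circ$, and $\mathcal F_p(M)\approx\mathcal F_p(W^\circ)$. This completes the proof of Theorem A. ∎

**Scope.** The constant obtained grows very quickly with $D$, and the theorem does not give the metric approximation property for the original norm. Because of the isomorphisms in Section 5, the final basis need not be stochastic. Nor do we obtain the Lipschitz-continuous orthonormal wavelets asked about in [14].
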